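\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\p}{{\bf p}}
\newcommand{\bk}{{\bf k}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\da}[1]{\left[#1\right]_{\rm d.a.}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp Lifshitz Tails of Scale-Invariant Theories at Arbitrary Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For interacting scale-invariant particles in relevant Gaussian electric disorder, we prove the leading exponential law for the tail of the density of states, with its exact constant, in every charge sector.
No saddle point is assumed, and in some cases none exists.
The law holds uniformly down to the white-noise limit if the dynamical exponent is at most two or exceeds the spatial dimension.
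In the remaining range it holds at energies large compared with the Born self-energy.
The dependence of the constant on the charge shows when an excitation gains by fragmenting among separate wells.
\end{abstract}
\maketitle

Rare fluctuations of a quenched potential bind states below the edge of a clean spectrum and so produce Lifshitz tails~\cite{Lifshitz}.
For one Schr\"odinger particle in white noise the tail was found by saddle-point methods~\cite{saddle}, and its leading exponential form is now a theorem in spatial dimensions $d\leq3$~\cite{rigorous,MvZ}.
Yaida~\cite{Yaida} argued that in a scale-invariant theory with dynamical exponent $z>d/2$ and disorder strength $\gamma$, the density of unit-charged states falls as $\exp(-a|E|^{2-d/z}/\gamma)$.
That argument postulates ground states and optimal potentials, relies on the saddle-point approximation, and leaves open the value of $a$ and the fate of higher charges.
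Here we prove the law without these assumptions for scale-invariant systems of interacting particles, identify the constant, and extend the result to every charge.

We begin by specifying the theories, the disorder, and the density of states of charge $Q$.
Two lemmas, proven in the appendix, then take the place of the postulates.
They yield matching upper and lower bounds and hence the main theorem, Eq.~(\ref{tail}).
We compare it with earlier results, work out its dependence on $Q$, and close with what remains unproven.

Some restriction on the theory is unavoidable.
For a massless Dirac fermion with $d=z=1$, a chiral phase rotation is well known to remove all of an electric potential except its spatial mean~\cite{GS}, which vanishes in a large sample.
This theory has no tail even though $d<2z$, so the law of~\cite{Yaida} cannot hold in the full generality proposed there.
We consider theories with an empty vacuum, whose sector of charge $Q$ consists of $Q$ identical bosons or fermions at $X=(\x_1,\ldots,\x_Q)$ with
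\be
\hat H_0=\hat T+U(X),\qquad \hat T=\sum_{i=1}^Q|\hat\p_i|^z,
\ee
and charge density $\hat J^t(\x)=\sum_i\delta(\x-\x_i)$.
The interaction $U$ is real, permutation symmetric, translation invariant, homogeneous of degree $-z$, and continuous away from coincident points.
Writing $\ev{\hat A}_\phi\equiv\langle\phi|\hat A|\phi\rangle$, we require stability in the form
\be\label{stable}
\ev{\hat T+|U|}_\phi\leq b\,\ev{\hat H_0}_\phi
\ee
for some constant $b>0$ and all $\phi$ for which the left side is finite.
These $\phi$ make up the form domain of $\hat H_0$.
Every repulsive $U$ qualifies, however strong.
We assume throughout that $\nu\equiv2-d/z>0$.

Let $n_\phi(\x)\equiv\ev{\hat J^t(\x)}_\phi$.
The clean theory will enter only through the number
\be\label{KQ}
K_Q\equiv\sup_{\|\phi\|=1}\frac{\int d\x\, n_\phi^2(\x)}{\ev{\hat H_0}_\phi^{d/z}}.
\ee
It is finite by Eq.~(\ref{stable}) and the Gagliardo-Nirenberg inequality $\|\phi\|_4^4\leq C\ev{|\hat\p|^z}_\phi^{d/z}\|\phi\|_2^{2\nu}$, applied to $\phi$ as a vector-valued function of $\x_1$.
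Define
\be\label{aQ}
a_Q\equiv\frac{2}{(d/z)^{d/z}\,\nu^{\nu}\,K_Q}.
\ee
A dilatation preserves the ratio in Eq.~(\ref{KQ}) and can give $\ev{\hat H_0}_\phi$ any value $\tau>0$.
Minimizing $\tau-r\sqrt{K_Q}\,\tau^{d/2z}$ therefore gives, for $r>0$,
\be\label{sharp}
\inf_{\|\phi\|=1}\left\{\ev{\hat H_0}_\phi-r\|n_\phi\|_2\right\}=-\left(\frac{r^2}{2a_Q}\right)^{1/\nu}.
\ee
By the Schwarz inequality, $a_Q$ is thus the infimum of the cost $\frac12\int f^2$ over potentials $f$ that pull the bottom of the charge-$Q$ spectrum down to $-1$.
We never need this infimum to be attained.

The impurities are described by
\be
\hat H_V=\hat H_0+\int_\Lambda d\x\,\{V(\x)-E_*\}\hat J^t(\x)
\ee
with $V=\sqrt\gamma\,\eta_\ell*W$.
Here $W$ is unit white noise and $\eta_\ell(\x)=\ell^{-d}\eta(\x/\ell)$, where $\eta\geq0$ is smooth, supported in the unit ball, and of unit integral.
The sample $\Lambda$ is a cube, which we expand to $\mathbb R^d$ before taking any other limit; every statement below holds for both the upper and the lower limit in $\Lambda$.
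The constant $E_*$ locates the band edge.
We study the scaling regime
\be\label{regime}
E\to-\infty,\qquad \ell|E|^{1/z}\to0
\ee
at fixed $\gamma$, in which the coupling $g(E)\equiv\gamma|E|^{-\nu}$ tends to zero.
We treat two cases.
\begin{enumerate}
\item[(a)]
$z\leq2$, and $E_*$ is a median of the lowest eigenvalue of $|\hat\p|^z+V$ on a periodic cube of side $L_*=c_*\gamma^{-1/(2z-d)}$.
The constant $c_*$ is small and depends only on $d$ and $z$.
\item[(b)]
$z$ is arbitrary, $E_*=0$, and the Born self-energy
\be
\Sigma\equiv\gamma\int_{|\bk|\leq1/\ell}\frac{d\bk}{|\bk|^z+|E|}
\ee
obeys $\Sigma/|E|\to0$.
\end{enumerate}
For $d<z$ the condition in (b) is automatic, since $\Sigma/|E|\leq Cg$.
Hence, if $z\leq2$ or $d<z$, the cutoff $\ell$ may vanish arbitrarily fast, and in particular the white-noise limit may be taken first.
In case (a) the shift $E_*$ is independent of $E$, $Q$, and $U$.
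It absorbs a self-energy that diverges at every loop order up to $z/(2z-d)$.

To probe the system we fix a ball $B$ about the origin, of any size, and let $\hat\Pi_B$ project onto configurations with all $Q$ charges in $B$.
The local density of states of charge $Q$ is
\be
\rho_Q(E)\equiv\Tr\hat\Pi_B\,\delta(E-\hat H_V).
\ee
This is the spectral function summed over an orthonormal basis of probes that inject charge $Q$ into $B$.
For $Q=1$ it is the ordinary local density of states integrated over $B$.
It is convenient to estimate first
\be
{\cal R}(E)\equiv\da{\Tr\hat\Pi_B(\hat H_V-E)_-},
\ee
where $t_-\equiv\max(-t,0)$ and the brackets denote the disorder average.

We now rescale so that $E=-1$.
Then $\gamma=g$, the cutoff $\ell$ tends to zero, and the radius $\varrho$ of $B$ grows as $g^{-1/(2z-d)}$.
The letters $C$ and $c$ denote positive constants independent of $g$, $\ell$, and $\Lambda$.
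The first lemma says that in a bounded region typical disorder can be absorbed into the wave function.

{\it Lemma 1.}
Fix $\epsilon>0$ and $R>0$, and let $S\subset\Lambda$ be a union of $Q$ closed balls of radius $R$.
With probability tending to one, uniformly in the positions of the balls, there is a positive function $u$, smooth near $S$, with the following property.
For every $\phi$ in the form domain supported in $S^Q$, the function $\psi=\phi\prod_iu(\x_i)$ obeys $\big||\psi|^2-|\phi|^2\big|\leq\epsilon|\phi|^2$ pointwise and
\be\label{harmless}
\left|\ev{\hat H_V}_\psi-\ev{\hat H_0}_\phi\right|\leq\epsilon\,\ev{\hat H_0+1}_\phi .
\ee
In case (b) we may take $u=1$.

The second lemma is deterministic.
It controls the arbitrarily deep wells far from $B$, whose bound states in general decay only as a power.

{\it Lemma 2.}
For each small $\epsilon>0$ there are a radius $R$, a sequence of unions $S_\alpha$ of $Q$ balls of radius $R$, and summable weights $w_\alpha>0$ such that, for all $V$, $\Lambda$, and $\varrho\geq1$,
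\be\label{local}
\Tr\hat\Pi_B(\hat H_V+1)_-\leq\varrho^{2zQ}\sum_\alpha w_\alpha Z_\alpha .
\ee
Here $Z_\alpha\equiv\Tr(\hat H_\alpha+1-\epsilon)_-$, and $\hat H_\alpha$ is the restriction to functions supported in $S_\alpha^Q$ of the form $\hat H_V$ in case (a) and of $\hat H_V-\epsilon\hat T$ in case (b).

For the upper bound, take an $S_\alpha\subset\Lambda$ and let $\cal A$ be the corresponding event of Lemma 1, which eventually has probability at least $1/2$.
The Gaussian isoperimetric inequality~\cite{Borell} then states that, except with probability at most $e^{-r^2/2g}$, the noise $W$ differs from an element of $\cal A$ by a function of $L^2$ norm at most $r/\sqrt g$.
In that event $V=V_0+f$, where $V_0$ obeys Eq.~(\ref{harmless}) and $\|f\|_2\leq r$.
Using the function $u$ that belongs to $V_0$, we get
\begin{multline}\label{formbound}
\ev{\hat H_\alpha+1-\epsilon}_\psi\geq(1-C\epsilon)\ev{\hat H_0+1}_\phi\\
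-(1+\epsilon)r\|n_\phi\|_2,
\end{multline}
with $C$ depending only on $b$.
By Eq.~(\ref{sharp}) the right side is nonnegative, so that $Z_\alpha=0$, whenever
\be
r\leq r_0\equiv\frac{1-C\epsilon}{1+\epsilon}\sqrt{2a_Q}.
\ee
For any $r$, Eqs.~(\ref{stable}) and~(\ref{sharp}) show that the right side is at least $\ev{\hat T}_\phi/2b-Cr^{2/\nu}\|\phi\|^2$.
This bounds both the depth and the number of the negative levels~\cite{footN}, giving $Z_\alpha\leq C(1+r)^C$.
Summing over $r=r_0+j$, we obtain
\be\label{cell}
\da{Z_\alpha}\leq C\sum_{j\geq0}(1+j)^Ce^{-(r_0+j)^2/2g}\leq Ce^{-r_0^2/2g}
\ee
uniformly in $\alpha$.
For the sets $S_\alpha\not\subset\Lambda$, the same counting bounds $Z_\alpha$ by a polynomial in $\sup_{S_\alpha}|V-E_*|$.
At fixed $g$ and $\ell$ its average is bounded uniformly in $\alpha$ and $\Lambda$, so these terms drop out of Eq.~(\ref{local}) as $\Lambda\to\mathbb R^d$.
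Since $g\ln\varrho\to0$ and $\epsilon$ is arbitrary,
\be\label{upper}
\limsup\, g\ln{\cal R}\leq-a_Q.
\ee

For the lower bound, take any $r>\sqrt{2a_Q}$.
By Eq.~(\ref{sharp}) and a smooth cutoff, there is a normalized $\phi$ of compact support with $\ev{\hat H_0+1}_\phi<r\|n_\phi\|_2$.
Put $f=-rn_\phi/\|n_\phi\|_2$, and let $\cal A$ be the event of Lemma 1 for a small $\epsilon$ and a ball $S$ that contains the support of $n_\phi$.
Shifting $W$ by $f/\sqrt g$ adds $\eta_\ell*f$ to the potential, and $\eta_\ell*f\to f$ in $L^2$.
On the shifted event, the state $\psi$ of Lemma 1 therefore has $\ev{\hat H_V+1}_\psi\leq-c\|\psi\|^2$.
Eventually $S\subset B$, and then $\Tr\hat\Pi_B(\hat H_V+1)_-\geq c$.
The shifted event has probability
\be
e^{-r^2/2g}\da{1_{\cal A}\,e^{-\int fW/\sqrt g}}\geq\tfrac14e^{-r^2/2g-2r/\sqrt g},
\ee
because $|\int fW|>2r$ has probability at most $1/4$.
Together with Eq.~(\ref{upper}) this proves $g\ln{\cal R}\to-a_Q$.

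Let us restore the units and fix $\delta>0$ and $0<\epsilon<1$.
Comparing the integrands against $\da{\rho_Q}$ shows that the weight $\cal N$ of the window $[(1+\delta)E,E]$ obeys
\be
\frac{{\cal R}(E)-2{\cal R}(E+\delta E/2)}{\delta|E|/2}\leq{\cal N}\leq\frac{{\cal R}(E-\epsilon E)}{\epsilon|E|}.
\ee
The subtracted term is exponentially smaller than ${\cal R}(E)$, and the upper bound applies to the whole half-line below $E$.
Letting $\epsilon\to0$ last, we arrive at our main result.

{\it Theorem.}
Let $d<2z$, $Q\geq1$, and $0<\delta\leq\infty$.
In the regime~(\ref{regime}), in either case (a) or case (b),
\be\label{tail}
\int_{(1+\delta)E}^{E}\!dE'\da{\rho_Q(E')}=\exp\left\{-\frac{a_Q+o(1)}{g(E)}\right\}
\ee
with $a_Q$ given by Eqs.~(\ref{KQ}) and~(\ref{aQ}).

For $Q=1$ and $z=2$ the constant agrees with the one proven in~\cite{rigorous,MvZ}; in one dimension $K_1=1/\sqrt3$ and $a_1=8/3$.
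For one particle with general $z$, the power $2-d/z$ was also estimated phenomenologically in~\cite{SGR}.
The constant $K_1$ is known to govern large deviations of self-intersections of stable processes when $z\leq2$ and $d<3z/2$~\cite{BCR}.
Recent work constructs the renormalized one-particle operator on a torus for all $z\leq2$ and $d<2z$ and obtains its high-energy Weyl law~\cite{FMM}.
The fractional tail found in~\cite{KP} concerns fixed $\ell$ and $E\to-\infty$, where it is Gaussian and independent of $z$.
The multiparticle tails of~\cite{Ekanga} count states per unit volume of configuration space, a measure that does not feel the interaction.
We know of no earlier proof of Eq.~(\ref{tail}) for interacting particles, or even for one particle with $z\neq2$ and $d\geq z$.

It was suggested in~\cite{Yaida} that an excitation of higher charge might break up among several wells.
The theorem lets us make this quantitative.
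Take $U=\beta\sum_{i<j}|\x_i-\x_j|^{-z}$.
Free bosons all occupy the lowest level, so Eq.~(\ref{sharp}) gives $a_Q=a_1Q^{d/z-2}$.
For fermions with $\beta\geq0$ and for bosons with any $\beta>0$ we find instead
\be\label{charge}
c\leq\frac{a_Q}{a_1\min(1,Q^{d/z-1})}\leq1,
\ee
with $c$ independent of $Q$.
To prove the upper bound, insert into Eq.~(\ref{KQ}) $Q$ widely separated copies of a nearly optimal, compactly supported orbital.
This gives $K_Q\geq K_1Q^{1-d/z}$, and spreading out all copies but one gives $K_Q\geq K_1$.
For the lower bound we use the Lieb-Thirring inequality $\int n_\phi^{1+z/d}\leq C\ev{\hat H_0}_\phi$.
It holds for normalized $\phi$, with $C$ independent of $Q$, for fermions~\cite{LT,Rumin} and for bosons with $\beta>0$~\cite{LNP}.
We interpolate it by H\"older's inequality with $\int n_\phi=Q$ if $d\leq z$, and with the Sobolev bound $\|n_\phi\|_{d/(d-z)}\leq C\ev{\hat T}_\phi$ if $d>z$.
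The result is $K_Q\leq C\max(1,Q^{1-d/z})$, as required.
Up to a constant factor in the cost, it is thus optimal to share the energy among $Q$ separate wells when $d<z$, and to give all of it to one charge when $d\geq z$.

Fermions with $d=1$ and $z=2$, the Calogero model, admit an exact answer:
\be\label{calogero}
a_Q=\frac{8}{3\sqrt Q}\qquad\text{for all }\beta\geq0.
\ee
Indeed, the binding energies $e_j$ of $\hat p^2+f$ satisfy $\sum_je_j^{3/2}\leq\frac3{16}\int f^2$~\cite{LT}.
The total binding energy of $Q$ repulsive fermions is therefore at most
\be
\sum_{j\leq Q}e_j\leq Q^{1/3}\left(\frac3{16}\int f^2\right)^{2/3}.
\ee
Hence $a_Q\geq8/(3\sqrt Q)$, which meets the upper bound in Eq.~(\ref{charge}).
A minimizer would need $Q$ equal $e_j$, whereas bound states on a line are nondegenerate.
For $Q\geq2$ there is consequently no optimal potential at all, and yet Eq.~(\ref{tail}) holds.
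The model remains stable for $-1/2<\beta<0$, because $\hat T\geq\frac12\sum_{i<j}|x_i-x_j|^{-2}$~\cite{Hardy}.
There, copies of the optimal orbital ${\rm sech}\,x$ at spacing $D$ gain an energy of order $|\beta|/D^2$, while truncating them to disjoint supports has an exponentially small cost.
Any such attraction thus makes $a_Q<8/(3\sqrt Q)$ for $Q\geq2$, and the tail is nonanalytic in the coupling at $\beta=0$.

We close with two statements that we expect to be true but have not proven.
\begin{enumerate}
\item
For $2<z\leq d<2z$, where we have only case (b), Eq.~(\ref{tail}) survives the white-noise limit once suitable counterterms are added.
In $d\leq3$ this concerns only $d=3$ with $2<z\leq3$.
\item
In the white-noise limit, Eq.~(\ref{tail}) holds pointwise in $E$, and not only in windows of arbitrarily small fixed relative width.
\end{enumerate}
Resonant contact interactions, polarizable vacua, and non-Gaussian disorder also lie outside the theorem.
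The Dirac example shows that a polarizable vacuum can change the answer altogether.

\appendix

\section{APPENDIX}

We first show that for $z\leq2$ the one-particle ground state in a small periodic cube is nearly flat, uniformly in $\ell$ and without any loop expansion~\cite{footM}.
We then prove the two lemmas.

For $z<2$, let $-\kappa(\x-\y)$ be the off-diagonal kernel of $|\hat\p|^z$, so that $\kappa(\x)$ is a positive multiple of $|\x|^{-d-z}$.
Define
\begin{multline}
{\cal E}_u(v,\phi)\equiv\frac12\int d\x\,d\y\,\kappa(\x-\y)u(\x)u(\y)\\
\times\{v(\x)-v(\y)\}^*\{\phi(\x)-\phi(\y)\}.
\end{multline}
For $z=2$ put ${\cal E}_u(v,\phi)\equiv\int u^2\nabla v^*\cdot\nabla\phi$ and $\kappa=0$.
If $u>0$ is a periodic solution of $(|\hat\p|^z+V)u=\lambda u$, expanding the products gives the ground-state representation~\cite{FLS}
\be\label{gsr}
\langle uv|(|\hat\p|^z+V-\lambda)|u\phi\rangle={\cal E}_u(v,\phi).
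\ee
It holds on $\mathbb R^d$, and also for periodic $v$ and $\phi$ with $\x$ confined to one cell.

Let $V$ be a smooth, centered, stationary Gaussian field on the unit torus whose covariance operator is at most $g$.
Let $\lambda$ be the ground-state energy and $m$ a median of $\lambda$.
The ground state $u$ is unique, smooth, and positive.
Normalize it by $\min u=1$ and set $\omega\equiv\ln\max u$.
We claim that for $0<t\leq1$
\be\label{flat}
{\rm Prob}\left(\omega+|\lambda-m|>t\right)\leq C\sqrt g/t,
\ee
where $C$ depends only on $d$ and $z$.
It suffices to treat small $g$.

The first step is a deterministic Lipschitz bound on the set $\cal G$ of potentials with $\omega\leq\omega_0$, for a small constant $\omega_0$.
Take $V$ and $V'=V+f$ in $\cal G$, and put $v=u'/u$.
Equation~(\ref{gsr}) gives
\be\label{ratio}
{\cal E}_u(v,\phi)=\int d\x\,(\lambda'-\lambda-f)uu'\phi .
\ee
The choice $\phi=1$ shows that $|\lambda'-\lambda|\leq C\|f\|_2$.
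Let $|\cdot|_q$ be the seminorm of the Sobolev space $W^{z/2,q}$, namely $|v|_q=\|\nabla v\|_q$ for $z=2$ and
\be
|v|_q^q=\int d\x\,d\y\,\frac{|v(\x)-v(\y)|^q}{|\x-\y|^{d+qz/2}}
\ee
for $z<2$.
On functions of zero mean, $|\hat\p|^z$ is an isomorphism from $W^{z/2,4}$ onto the dual of $W^{z/2,4/3}$.
Moreover, since $\sigma\equiv(2z-d)/4>0$, these two spaces embed into $C^\sigma$ and $L^2$, respectively~\cite{ST}.
H\"older's inequality gives
\be
|{\cal E}_u(v,\phi)-{\cal E}_1(v,\phi)|\leq C\omega_0|v|_4|\phi|_{4/3}.
\ee
Testing Eq.~(\ref{ratio}) against $\phi$ of zero mean thus yields $|v|_4\leq C\|f\|_2+C\omega_0|v|_4$.
We fix $\omega_0$ so that the last term can be absorbed, and conclude that
\be\label{lip}
|\ln v(\x)-\ln v(\y)|\leq C|\x-\y|^\sigma\|f\|_2.
\ee
As a function of $V\in{\cal G}$ in the $L^2$ metric, $D_{\x\y}\equiv\ln u(\x)-\ln u(\y)$ therefore has Lipschitz constant $C|\x-\y|^\sigma$.
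Both $\omega$ and $\lambda$ have Lipschitz constant $C$ on $\cal G$.

For the second step, truncate $V$ to finitely many Fourier modes.
We use two standard facts~\cite{Ledoux}.
A real Lipschitz function on a subset extends to the whole space with the same constant $K$, and its $q$th absolute central moment under our Gaussian measure is then at most $C_q(K\sqrt g)^q$.
The point reflection that exchanges $\x$ and $\y$ preserves the measure, the metric, and $\cal G$, and it reverses the sign of $D_{\x\y}$.
Taking the odd part of an extension of $D_{\x\y}$, we obtain an extension with zero mean, whence
\be
\da{1_{\cal G}|D_{\x\y}|^q}\leq C_q\,g^{q/2}|\x-\y|^{q\sigma}.
\ee
For $q>2d/\sigma$ the Sobolev embedding bounds $\omega^q$ by $C\int d\x\,d\y\,|D_{\x\y}|^q|\x-\y|^{-d-q\sigma/2}$, with both points on the torus.
It follows that $\da{1_{\cal G}\,\omega}\leq C\sqrt g$.

The third step removes the restriction to $\cal G$.
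The function $\bar\omega\equiv\min(\omega,\omega_0)$ is continuous, Lipschitz on $\cal G$, and constant outside $\cal G$.
It is therefore Lipschitz everywhere, and its variance is at most $Cg$.
Its mean $\mu$ obeys
\be\label{gap}
\mu(\omega_0-\mu)=\da{\bar\omega(\omega_0-\bar\omega)}+{\rm Var}\,\bar\omega\leq C\sqrt g,
\ee
which for small $g$ forbids $\mu=\omega_0/2$.
The same inequality holds when $V$ is multiplied by any factor between $0$ and $1$.
As this factor grows from $0$, the mean starts at $\mu=0$ and varies continuously.
It thus stays below $\omega_0/2$, and Eq.~(\ref{gap}) gives $\mu\leq C\sqrt g$.
In particular the complement of $\cal G$ has probability at most $C\sqrt g$.
Extending $\lambda$ from $\cal G$ as above, we also get $\da{\min(1,|\lambda-\tilde\lambda|)}\leq C\sqrt g$ for an independent copy $\tilde\lambda$.
The bounds on these two averages survive the removal of the Fourier truncation, since $\omega$ and $\lambda$ are continuous under uniform convergence of $V$.
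Equation~(\ref{flat}) now follows from Markov's inequality and ${\rm Prob}(|\lambda-m|>t)\leq2\,{\rm Prob}(|\lambda-\tilde\lambda|>t)$.

We turn to Lemma 1.
Given a cube $\cal C$ of side $L$, extend $W$ periodically from $\cal C$ and smooth it as before.
The resulting potential $V_{\cal C}$ equals $V$ in $\cal C$, except within $\ell$ of the faces.
For $L>2Q(R+1)$ we can shift a grid of such cubes, one direction at a time, until all faces lie at distance at least $1$ from $S$.
At most $Q$ cubes then meet $S$.
A one-particle function supported in $S$ splits as $\phi=\sum_{\cal C}\phi_{\cal C}$, with pieces at mutual distance at least $2$.

Consider case (a).
Rescaling Eq.~(\ref{flat}) gives
\be\label{flatL}
{\rm Prob}\left(\omega_{\cal C}+L^z|\lambda_{\cal C}-m_L|>t\right)\leq\frac{C\sqrt{gL^{2z-d}}}{t},
\ee
where $m_L$ is a median and $m_{L_*}=E_*$.
We choose $c_*$ so that the right side is at most $1/4$ for $t=1$ and $L\leq L_*$.
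Take concentric cubes of sides $L$ and $L_*$ with $4\ell\leq L\leq L_*$.
Both periodic potentials equal $V$ on the concentric cube of side $L/2$.
Let $\lambda_D$ be the lowest energy of a function supported there.
Equation~(\ref{gsr}) with a bump function gives
\be
0\leq\lambda_D-\lambda_{\cal C}\leq Ce^{2\omega_{\cal C}}L^{-z}
\ee
for both cubes.
With positive probability neither cube is exceptional in Eq.~(\ref{flatL}) at $t=1$, so that $|m_L-E_*|\leq CL^{-z}$.

Now fix $L$ and let $g\to0$.
With probability tending to one, every grid cube that meets $S$ has $\omega_{\cal C}\leq L^{-z}$ and $|\lambda_{\cal C}-E_*|\leq CL^{-z}$.
Put $u=u_{\cal C}$ on each such cube.
By Eq.~(\ref{gsr}),
\begin{align}
&\ev{|\hat\p|^z+V-E_*}_{u\phi}\nonumber\\
&=\sum_{\cal C}\left\{{\cal E}_{u_{\cal C}}(\phi_{\cal C},\phi_{\cal C})+(\lambda_{\cal C}-E_*)\|u\phi_{\cal C}\|^2\right\}\nonumber\\
&\quad-\sum_{{\cal C}\neq{\cal C}'}\int d\x\,d\y\,\kappa(\x-\y)(u\phi_{\cal C}^*)(\x)(u\phi_{{\cal C}'})(\y).
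\end{align}
Replacing $u_{\cal C}$ by $1$ and $\lambda_{\cal C}$ by $E_*$ turns the right side into $\ev{|\hat\p|^z}_\phi$.
Since $\kappa$ is integrable over $|\x|\geq2$, the error is at most $CL^{-z}\ev{|\hat\p|^z+1}_\phi$, with $C$ independent of $L$.
We apply this estimate to each of the $Q$ coordinates.
The other factors $u^2(\x_j)$ equal $1+O(L^{-z})$, and the interaction energy changes by at most $CL^{-z}\ev{|U|}_\phi$.
In view of Eq.~(\ref{stable}), a large enough $L$ gives Lemma 1.

In case (b) let $G(\p)=(|\p|^z+1)^{-1}$ and $\hat A=\hat G^{1/2}V_{\cal C}\hat G^{1/2}$ on the torus of fixed side $L$.
The Fourier modes of $V_{\cal C}$ have variances $s_\bk\leq Cg(1+\ell|\bk|)^{-d-1}$.
Splitting the sum at $|\p+\bk|=1/\ell$ shows that $\Sigma_\p\equiv\sum_\bk s_\bk G(\p+\bk)\leq C\Sigma$ for all $\p$.
Two of the three Wick pairings in $\da{\Tr\hat A^4}$ equal $\sum_\p G^2(\p)\Sigma_\p^2$.
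The crossed pairing is no larger, because $2G(\p)G(\p+\bk+\bk')\leq G^2(\p)+G^2(\p+\bk+\bk')$.
As $\sum_\p G^2(\p)$ converges for $d<2z$,
\be
\da{\|\hat A\|^4}\leq\da{\Tr\hat A^4}\leq C\Sigma^2\to0.
\ee
Each $\phi_{\cal C}$ is $\phi$ times a fixed smooth cutoff inside $\cal C$, so $|\ev{V}_{\phi_{\cal C}}|\leq C\|\hat A\|\ev{|\hat\p|^z+1}_\phi$.
Summing over cubes and coordinates proves Lemma 1 with $u=1$.

For Lemma 2 we need a weighted version of the usual localization formula~\cite{CFKS}.
Choose $s$ with $d/2<s<z$.
Let $h(\x,\y)$ be smooth and symmetric with $h(\x,\x)=1$, and let $h$ and each of its derivatives be bounded by a multiple of $(1+|\x-\y|)^s$.
By symmetry, $h-1$ vanishes to second order on the diagonal.
Multiply the kernel of $|\hat\p|^z$ by $h(\x/R,\y/R)$ and let $R\to\infty$.
For $z<2$ the change in the operator has norm at most
\be
C\int\frac{d\x}{|\x|^{d+z}}\min\left(\frac{|\x|^2}{R^2},\frac{|\x|^s}{R^s}\right)=O(R^{-z}).
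\ee
For $z=2$ the change is multiplication by a function of order $R^{-2}$.
For arbitrary $z$, split the kernel smoothly at $|\x-\y|\sim1$.
The far part is $O(|\x-\y|^{-d-z})$, so its change tends to zero in norm by dominated convergence.
The change in the near part is a pseudodifferential operator of order $z$ whose amplitude has seminorms $O(1/R)$.
It is therefore bounded as a form by $O(1/R)(|\hat\p|^z+1)$~\cite{Taylor}.

Let $\alpha$ run over the unordered $Q$-tuples of points $\y_1,\ldots,\y_Q$ of the lattice $(R/d)\mathbb Z^d$, with repetitions allowed.
Let $S_\alpha$ be the union of the balls of radius $R$ about these points.
Take a smooth $\vartheta\geq0$ that is positive exactly on the open unit ball.
Symmetrize $\prod_i\vartheta((\x_i-\y_i)/R)$ over the $\x_i$, and divide by the square root of the sum over $\alpha$ of the squares of these functions.
This yields permutation-symmetric functions $\chi_\alpha$, supported in $S_\alpha^Q$, with $\sum_\alpha\chi_\alpha^2=1$.
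Also put
\be
F(X)\equiv\prod_i\left(1+|\x_i|^2/R^2\right)^{-s/2}.
\ee
We apply the preceding estimate in each coordinate, first with $h=\frac12\{F(X)/F(Y)+F(Y)/F(X)\}$ and then with $h=\sum_\alpha\chi_\alpha(X)\chi_\alpha(Y)$.
The potentials commute with $F$ and $\chi_\alpha$.
For large $R$, every $\psi$ in the domain of $\hat H_V$ hence obeys
\begin{align}
{\rm Re}\,\ev{F^2(\hat H_V+1)}_\psi&\geq\sum_\alpha\ev{\hat H_\alpha+1-\epsilon}_{\chi_\alpha F\psi}\nonumber\\
&\geq-\ev{\hat Y}_\psi,\label{ims}
\end{align}
where $\hat Y\equiv\sum_\alpha F\chi_\alpha(\hat H_\alpha+1-\epsilon)_-\chi_\alpha F$.

Let $\hat P$ be the spectral projection onto $\hat H_V\leq-1-\epsilon'$, with $\epsilon'>0$.
On its range, $\hat M\equiv-(\hat H_V+1)$ is bounded and at least $\epsilon'$.
With $\hat N\equiv\hat PF^2\hat P$, Eq.~(\ref{ims}) says that $\hat N\hat M+\hat M\hat N\leq2\hat P\hat Y\hat P$.
Consequently
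\begin{align}
\hat N&=\int_0^\infty dt\,e^{-t\hat M}(\hat N\hat M+\hat M\hat N)e^{-t\hat M}\nonumber\\
&\leq2\int_0^\infty dt\,e^{-t\hat M}\hat P\hat Y\hat Pe^{-t\hat M},
\end{align}
and so $\Tr\hat M^{1/2}\hat N\hat M^{1/2}\leq\Tr\hat Y$.
Letting $\epsilon'\to0$, we obtain by monotone convergence
\be
\Tr F(\hat H_V+1)_-F\leq\sum_\alpha\|F\chi_\alpha\|_\infty^2Z_\alpha.
\ee
The coefficients are summable because $2s>d$.
Finally $\hat\Pi_B\leq(2\varrho)^{2zQ}F^2$ for $R,\varrho\geq1$, which proves Lemma 2 with $w_\alpha=4^{zQ}\|F\chi_\alpha\|_\infty^2$.

\begin{thebibliography}{99}
\bibitem{footN}
Suppose that $\ev{\hat T}_\phi\leq\tau\|\phi\|^2$ on an $N$-dimensional space of functions supported in $S^Q$.
Each member of an orthonormal basis has at least half its weight at momenta with $\sum_i|\p_i|^z\leq2\tau$.
By Bessel's inequality the summed momentum density is at most $C|S|^Q$.
Hence $N\leq C|S|^Q\tau^{dQ/z}$.
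\bibitem{footM}
The ingredients have precedents.
For $z=2$, white noise is absorbed into a perturbatively constructed positive multiplier in~\cite{HL,MvZ}.
Gaussian variance inequalities replace diagrams in~\cite{LOTT}, where they are applied order by order.
The argument leading to Eq.~(\ref{lip}) is of the type introduced by Meyers~\cite{Meyers}.
We have not seen them applied to the exact ground state and closed by continuity as in Eq.~(\ref{gap}).
\end{thebibliography}

\end{document}
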